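\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On Approximate and Macroscopic Equivalence\\ of Thermostatistical Formalisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An entropy has nearly Gibbsian maximizers if and only if it orders states nearly as the von Neumann entropy does. We prove this with a two-sided estimate that does not depend on the dimension. We also characterize the entropies that reproduce standard equilibrium for all finite-range spin systems in the thermodynamic limit. They are exactly those whose maximizers asymptotically factorize over non-interacting subsystems.
\end{abstract}

\section{Introduction}

Raggio \cite{Rag} observed that an increasing transformation of the entropy leaves the states predicted by a thermostatistical formalism unchanged. He deduced that additivity of the entropy is neither necessary nor sufficient for equilibrium states to factorize over non-interacting subsystems. His condition for equivalence is a sufficient one, and it concerns exact agreement. We give necessary and sufficient conditions for approximate agreement with the standard formalism (Theorem 1) and for agreement in the thermodynamic limit (Theorem 2). The second condition also decides when factorization holds in that limit. No additivity, composition law, trace form or differentiability is assumed.

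Later work has treated exact invariances and axiomatics \cite{JK,Kor}, in the tradition of \cite{SJ,U}, and has characterized the Boltzmann distribution by exact factorization \cite{ST}. The exact converse of Raggio's observation is a variant of the recovery of preferences from demand in economics \cite{MC}. The results on the thermodynamic limit known to us concern particular entropies. For classical processes with a one-site constraint, Bunte and Lapidoth \cite{BL} showed that the maximal R\'enyi rate equals the maximal Shannon rate when $q>1$, and ignores the constraint when $q<1$. Giudice et al.\ \cite{G} argued, assuming a Gaussian density of states, that the quantum R\'enyi ensemble of order 2 is locally Gibbsian, and expected this for all local Hamiltonians.

\section{When are two formalisms equivalent?}

States are density operators on a Hilbert space of finite dimension $d\ge2$. As in \cite{Rag}, square brackets indicate functionals of the state. Energies are the ordinary expectations $H[\rho]=\tr(H\rho)$. We write $\pi=I/d$, and $\pi_n$ for a projection of rank $n$ divided by $n$. The von Neumann entropy is $S_1[\rho]=-\tr\rho\ln\rho$, and the relative entropy is $D[\rho|\sigma]=\tr\rho(\ln\rho-\ln\sigma)$.\footnote{For the standard facts on these functionals and on majorization, see \cite{Wehrl}.}

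By an {\em entropy} we mean a continuous, unitarily invariant, real functional $S[\cdot]$ such that
\begin{equation}
S[\lambda\rho+(1-\lambda)\sigma]>\min\{S[\rho],S[\sigma]\}\qquad(\rho\ne\sigma,\ 0<\lambda<1).\label{qc}
\end{equation}
Strict concavity implies (\ref{qc}), and (\ref{qc}) survives strictly increasing transformations. Thus the Tsallis entropies $S_q[\rho]=(1-\tr\rho^q)/(q-1)$ and the R\'enyi entropies qualify for all $0<q\neq1$. Two elementary properties will be used throughout.

\begin{description}
\item[Mixing:] If $\rho$ majorizes $\sigma$, then $\sigma$ is a mixture of unitary conjugates of $\rho$, so $S[\sigma]\ge S[\rho]$. By (\ref{qc}), $S$ increases strictly along the segment from any $\rho\ne\pi$ to $\pi$.
\item[Maximizers:] For each possible energy $u$ there is exactly one state $\omega_{H,u}$ maximizing $S$ subject to $H[\rho]=u$. Mixing $\rho$ with $\pi$ shows that
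\begin{equation}
H[\rho]\le u\le H[\pi]\quad\Longrightarrow\quad S[\rho]\le S[\omega_{H,u}].\label{half}
\end{equation}
\end{description}

For $S_1$ the maximizer is the Gibbs state $\gamma_{H,u}$. We measure the departure of a formalism from the standard one by
\begin{equation}
\Delta=\sup_{H,u}D[\omega_{H,u}|\gamma_{H,u}]=\sup_{H,u}\bigl(S_1[\gamma_{H,u}]-S_1[\omega_{H,u}]\bigr).\label{Delta}
\end{equation}
The two expressions agree because $\ln\gamma_{H,u}$ is affine in $H$. Equivalence in the sense of \cite{Rag} means $\Delta=0$. In general, by Pinsker's inequality, the two predictions for an observable of norm one differ by at most $\sqrt{2\Delta}$.

The next statement turns a bound on the maximizers into a bound at an arbitrary faithful state.

\medskip\noindent{\bf Lemma:} Let $\tau$ be a faithful state and $\xi$ any state. If $S[\cdot]\le S[\tau]$ on the segment from $\tau$ to $\xi$, then $S_1[\xi]\le S_1[\tau]+\Delta$.

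\medskip\noindent Proof: We may assume $\tau\ne\pi$. The set $U$ of states $\varphi$ with $S[\varphi]>S[\tau]$ is convex and relatively open in the state space. It contains a neighbourhood of $\pi$, has $\tau$ in its closure, and misses the segment. By separation there are a non-scalar $H$ and a number $u$ with $H[\cdot]\ge u$ on $U$ and $H[\cdot]\le u$ on the segment. It follows that $H[\tau]=u<H[\pi]$.

Since $\tau$ is faithful, some state has energy below $u$. If a state of $U$ had energy $u$, a small admixture of that state would give a point of $U$ with energy below $u$, which is impossible. Hence $\tau=\omega_{H,u}$. Applying (\ref{half}) to $S_1$ gives $S_1[\xi]\le S_1[\gamma_{H,u}]\le S_1[\tau]+\Delta$. Q.E.D.

\medskip
We want to answer the following questions from the entropy alone, without solving any variational problem.
\begin{description}
\item[Approximate Equivalence:] How large is $\Delta$?
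\item[Macroscopic Equivalence:] Do the maximizers of large systems with short-range forces describe standard equilibrium?
\item[Product Property:] Do non-interacting parts of a large system become uncorrelated?
\end{description}

\section{Equivalence \& Stability}

For $0<\eps<1$ put
\begin{equation}
R_\eps=\sup\bigl\{S_1[\sigma]-S_1[\rho]\;:\;S[(1-\eps)\sigma+\eps\rho]\le S[\rho]\bigr\},\label{R}
\end{equation}
the supremum being over all pairs of states. Thus, whenever $\sigma$ exceeds $\rho$ in von Neumann entropy by more than $R_\eps$, going from $\rho$ nearly all the way to $\sigma$ increases $S$. No Hamiltonian enters this definition.

\medskip\noindent{\bf Theorem 1:} For every entropy, every dimension and every $0<\eps<1$,
\begin{equation}
\Delta\;\le\;R_\eps\;\le\;\Delta\Bigl(1+\ln\frac1\eps\Bigr)+16\sqrt\Delta.\label{main}
\end{equation}

\noindent Proof: The first inequality follows by taking $\rho=\omega_{H,u}$ and $\sigma=\gamma_{H,u}$, since their mixtures have energy $u$. For the second we follow a level curve of $S$ and estimate the growth of $S_1$ along it.\footnote{Reconstructing a level curve from its supporting lines is an old idea in the theory of revealed preference \cite{Sam}. Here it is combined with the fact that a convex curve in a triangle of states has bounded Fisher length.}

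{\em Reductions.} It suffices to bound $S_1[\sigma]-S_1[\rho]$ when
\begin{equation}
S[(1-\eps)\sigma+\eps\rho]<S[\rho].\label{strict}
\end{equation}
Indeed, for $\sigma\ne\rho$ the weak inequality and (\ref{qc}) give the strict one for every $\eps'<\eps$, and we can let $\eps'\uparrow\eps$.

We may take $\rho$ and $\sigma$ diagonal in one basis, with non-increasing entries. By Ky Fan's inequality the mixture of the rearranged states majorizes the original mixture, so (\ref{strict}) is preserved. By continuity we may also take $\rho$ faithful.

{\em The level curve.} Let $\psi$ be the projection on the first basis vector, and set
\[
\tau(x,y)=(1-x)\rho+y\sigma+(x-y)\psi,\qquad 0\le y\le x\le1.
\]
These states have non-increasing entries, and their partial sums do not increase with $y$. So $S[\tau(x,y)]$ is non-decreasing in $y$.

The set $C=\{(x,y):S[\tau(x,y)]\ge S[\rho]\}$ is compact and convex and contains $(0,0)$. With $(x,y)$ it contains $(x,x)$, and by (\ref{strict}) it does not contain $(1-\eps,1-\eps)$. Its projection on the $x$-axis is therefore an interval $[0,X]$ with $X<1-\eps$. On this interval let
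\[
b(x)=\min\{y:(x,y)\in C\},\qquad\tau_x=\tau(x,b(x)).
\]
The function $b$ is continuous and convex. Since $b\ge0=b(0)$, it is non-decreasing. Moreover
\begin{equation}
S[\tau_x]=S[\rho],\qquad S[\tau(x,y)]\le S[\rho]\ \text{ if }x>X\text{ or }y\le b(x).\label{level}
\end{equation}
The equality follows from continuity when $b(x)>0$. When $b(x)=0$ it holds because $\tau(x,0)$ majorizes $\rho$. Also $\tau_x\ge\eps\rho$, so $\tau_x$ is faithful.

For $0\le x<X$ let $z(x)=b(x)+(1-x)b'_+(x)$ be the height at abscissa $1$ of the right tangent at $x$. The function $z$ is non-negative and right-continuous. Let $x_*$ be the first point at which $z\ge1$, or $x_*=X$ if there is none. In either case, each point of the segment from $(x_*,b(x_*))$ to $(1,1)$ has $x>X$ or $y\le b(x)$. By (\ref{level}) and the Lemma,
\begin{equation}
S_1[\sigma]\le S_1[\tau_{x_*}]+\Delta.\label{end}
\end{equation}

{\em Growth of $S_1$.} On $[0,x_*)$ we have $0\le b'_+\le1/\eps$. Hence $f(x)=S_1[\tau_x]$ is Lipschitz on $[0,x_*]$. Fix $x\in(0,x_*)$ at which $b$ is differentiable. The tangent segment from $(x,b(x))$ to $(1,z(x))$ stays in the triangle and never rises above the graph of $b$. The Lemma thus gives
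\begin{equation}
S_1[\tau_x+r\tau_x']\le f(x)+\Delta\qquad(0<r\le1-x).\label{tan}
\end{equation}
On the other hand, $f'(x)=-\tr(\tau_x'\ln\tau_x)$, and so
\begin{equation}
S_1[\tau_x+r\tau_x']=f(x)+rf'(x)-D[\tau_x+r\tau_x'|\tau_x].\label{taylor}
\end{equation}

Let $(w_1,w_2,w_3)=(1-x,\,b(x),\,x-b(x))$ be the weights of $\rho,\sigma,\psi$ in $\tau_x$. Put $G=\sum_j|w_j'|/\sqrt{w_j}$, omitting terms with $w_j=0$; such terms have $w_j'=0$. Using $\ln t\le t-1$, and then the Cauchy--Schwarz inequality in each diagonal entry, we get
\[
D[\tau_x+r\tau_x'|\tau_x]\le r^2\sum_i\frac{(\tau'_x)_{ii}^2}{(\tau_x)_{ii}}\le r^2\sum_j\frac{(w_j')^2}{w_j}\le r^2G^2.
\]
Hence $f'(x)\le\Delta/r+rG^2$. Choose $r=\min\{1-x,\sqrt\Delta/G\}$, or let $r\to0$ if $\Delta=0$. This yields
\begin{equation}
f'(x)\le\frac{\Delta}{1-x}+2\sqrt\Delta\,G(x).\label{diff}
\end{equation}

The weights lie in $[0,1]$, so $|w_j'|/\sqrt{w_j}$ has integral at most $2$ over an interval on which $w_j$ is monotone. Now $w_1$ and $w_2$ are monotone, and the concave function $w_3$ needs at most two such intervals. Therefore $\int_0^{x_*}G\,dx\le8$. Integrating (\ref{diff}) gives
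\[
S_1[\tau_{x_*}]-S_1[\rho]\le\Delta\ln(1/\eps)+16\sqrt\Delta,
\]
and (\ref{end}) completes the proof. Q.E.D.

\medskip
Consider any sequence of entropies in dimensions $d\to\infty$. By (\ref{main}), $\Delta$ tends to zero, stays bounded, or is $o(\ln d)$ exactly when the same is true of $R_{1/2}$. The case $\Delta=0$ is the exact converse mentioned in the Introduction.

\medskip\noindent{\bf Corollary:} $\Delta=0$ if and only if $S=g\circ S_1$ with $g$ strictly increasing.

\medskip\noindent Proof: Sufficiency is the observation of \cite{Rag}. If $\Delta=0$, then $R_\eps=0$ for all $\eps$. Letting $\eps\to0$, we see that $S_1[\sigma]>S_1[\rho]$ implies $S[\sigma]\ge S[\rho]$. Moving $\sigma$ slightly towards $\pi$ extends this to $S_1[\sigma]=S_1[\rho]$. So $S=g\circ S_1$. Both entropies increase strictly along the segment from a pure state to $\pi$, so $g$ is strictly increasing. Q.E.D.

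\medskip
The reference entropy can be changed. Replace $S_1$ by a concave entropy $S'$ in (\ref{R}) and in the last member of (\ref{Delta}), with $\gamma_{H,u}$ now the maximizer of $S'$. The Lemma and the proof up to (\ref{tan}) are unaffected. If $\kappa S_1-S'$ is concave, then $S'$ is differentiable at faithful states and the remainder in (\ref{taylor}) is at most $\kappa D$. So (\ref{main}) holds with $\sqrt{\kappa\Delta}$ in place of $\sqrt\Delta$. This covers $S'=S_q$ for $q>1$, with $\kappa=q$. When $\Delta=0$, the local Lipschitz continuity of $S'$ and (\ref{tan}) already give $f'\le0$ almost everywhere. The Corollary therefore holds for every concave reference entropy.

Both parts of the upper bound in (\ref{main}) are needed, even for strictly concave entropies.

\medskip\noindent{\bf Proposition 1:}
\begin{enumerate}
\item Given $\delta>0$, $0<\eps<1$ and $0<t<\delta\ln(1/\eps)$, there is in some dimension a strictly concave entropy with $\Delta\le\delta$ and $R_\eps\ge t$.
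\item For all small $\delta>0$ there is in dimension $3$ a strictly concave entropy with $\Delta\le\delta$ and $R_\delta\ge\sqrt\delta/6$.
\end{enumerate}
Thus the coefficient $1$ of $\Delta\ln(1/\eps)$ cannot be lowered, and $16\sqrt\Delta$ cannot be replaced by a term $o(\sqrt\Delta)$ independent of $\eps$.

\medskip\noindent Proof: 1. Let $S[\rho]=S_1[\rho]+\delta\ln(1+A\,\ell[\rho])$, where $A>0$ and $\ell[\rho]$ is the least eigenvalue, a concave functional. Let $\omega$ and $\gamma$ be the maximizers of $S$ and $S_1$ for the same $H$ and $u$. For $0<r<1$, concavity gives
\[
0\ge S[(1-r)\omega+r\gamma]-S[\omega]\ge r\,(S_1[\gamma]-S_1[\omega])+\delta\ln(1-r).
\]
Letting $r\to0$ gives $\Delta\le\delta$.

Take a non-faithful $\sigma$ with $S_1[\sigma]=t$, and let $\psi$ project on a top eigenvector of $\sigma$. Put $\rho=(1-a)\psi+a\pi$ and $\mu=(1-\eps)\sigma+\eps\rho$. Then $\ell[\mu]=\eps\,\ell[\rho]>0$. As $a\to0$, the difference $S_1[\mu]-S_1[\rho]$ tends to $S_1[(1-\eps)\sigma+\eps\psi]\le t$. Fix $a$ so that this difference is below $\delta\ln(1/\eps)$. For large $A$ we then have $S[\mu]<S[\rho]$, so $R_\eps\ge t-S_1[\rho]$. Since $S_1[\rho]\to0$ with $a$, starting from a slightly larger $t$ proves the claim.

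2. Let $S[\rho]=S_1[\rho]+\lambda(1-\|\rho\|)$, with the operator norm and $\lambda=\sqrt{2\delta}$. From $S[\omega]\ge S[\gamma]$ and Pinsker's inequality,
\[
D[\omega|\gamma]\le\lambda\|\gamma-\omega\|\le\tfrac\lambda2\|\gamma-\omega\|_1\le\lambda\sqrt{D[\omega|\gamma]/2}.
\]
So $\Delta\le\delta$. Take $\rho={\rm diag}(\frac12,\frac12,0)$ and $\sigma={\rm diag}(p,\frac{1-p}2,\frac{1-p}2)$, where $p>1/3$ is fixed by $S_1[\sigma]=\ln2+\lambda/8$. At $p=3/4$ the entropy exceeds $\ln2$, so $p$ tends to a point of $(3/4,1)$ as $\lambda\to0$. For small $\lambda$,
\[
S[(1-\delta)\sigma+\delta\rho]-S[\rho]\le\lambda/8+O(\lambda^2)-\lambda/4<0.
\]
Hence $R_\delta\ge\lambda/8\ge\sqrt\delta/6$. Q.E.D.

\section{The product property}

For a non-interacting composite system the Gibbs state is a product. The mutual information of the two parts in $\omega_{H,u}$ is then at most $D[\omega_{H,u}|\gamma_{H,u}]\le\Delta$. For large systems with short-range forces, however, $\Delta$ is too demanding a measure, since it tests all Hamiltonians.

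Place a spin $\frac12$ at each site of $\Lambda_L=\{1,\dots,L\}^\nu$, and let $N=L^\nu$ and $d=2^N$. For each $L$ let an entropy $S$ be given. No relation between different values of $L$ is required. An {\em interaction} is assumed to have finite range and to be invariant under $m\mathbb Z^\nu$ for some $m\ge1$. The Hamiltonian $H_L$ is the sum of its terms supported in $\Lambda_L$. Let $v_0$ and $v_\infty$ be the limits of $N^{-1}\min{\rm spec}\,H_L$ and $N^{-1}H_L[\pi]$. For $v\in(v_0,v_\infty)$ and large $L$, write $\omega_L$ and $\gamma_L$ for the maximizers of $S$ and $S_1$ at energy $Nv$.

We use the classical equivalence of ensembles for thermodynamic functions \cite[Sec.~2 and Appendix]{Tas}.\footnote{Regard the period cells as sites. Boundary conditions and incomplete cells change the Hamiltonian by $o(N)$ in norm and the number of spins by $o(N)$, which does not affect the limits.} The limit $p(\beta)=\lim N^{-1}\ln\tr e^{-\beta H_L}$ exists. If $\Omega_L(v)$ is the number of eigenvalues of $H_L$ not exceeding $Nv$, then
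\begin{equation}
\lim_{L\to\infty}N^{-1}\ln\Omega_L(v)=s(v):=\inf_{\beta>0}\{\beta v+p(\beta)\}\qquad(v_0<v<v_\infty).\label{micro}
\end{equation}
The function $s$ is concave, hence continuous on this interval. The inequality $S_1[\rho]\le\beta H_L[\rho]+\ln\tr e^{-\beta H_L}$ shows that states of energy $Nv+o(N)$ have $S_1\le Ns(v)+o(N)$. In particular, no periodic state of mean energy $v$ has mean entropy above $s(v)$. Since $S_1[\gamma_L]\ge\ln\Omega_L(v)$ by (\ref{half}), we also have $S_1[\gamma_L]/N\to s(v)$.

For a finite region $Q$, average the restrictions of $\omega_L$ over the $m\mathbb Z^\nu$-translates of $Q$ inside $\Lambda_L$. A {\em limit state} is a periodic state of the infinite system obtained from these averages along a subsequence.

We call a system {\em ideal} if $H_L=h_1+\dots+h_k$, where the $h_j$ are copies of one operator $h$ on the $k=\lfloor L/m\rfloor^\nu$ complete cells of $M=m^\nu$ spins. By uniqueness, $\omega_L$ is then invariant under permutations of these cells. We denote its one-cell and two-cell restrictions by $\omega_L^{1}$ and $\omega_L^{12}$.

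The quantity that replaces $R_\eps$ is
\begin{equation}
F_\eps=\sup\bigl\{\ln n-S_1[\rho]\;:\;1\le n\le d,\ \ S[(1-\eps)\pi_n+\eps\pi]\le S[\rho]\bigr\}.\label{F}
\end{equation}
It compares arbitrary states with nearly microcanonical ones, and in one direction only. By majorization, $0\le F_\eps\le R_\eps$.

\medskip\noindent{\bf Theorem 2:} The following are equivalent as $L\to\infty$.
\begin{enumerate}
\item[(a)] $F_\eps=o(N)$ for every $0<\eps<1$.
\item[(b)] $D[\omega_L|\gamma_L]=o(N)$ for every interaction and every $v\in(v_0,v_\infty)$.
\item[(c)] For every interaction and every $v\in(v_0,v_\infty)$, each limit state is a standard equilibrium state: it has mean energy $v$ and the maximal mean von Neumann entropy $s(v)$.
\item[(d)] For every ideal system and every $v\in(v_0,v_\infty)$, \ $\omega_L^{12}-\omega_L^{1}\otimes\omega_L^{1}\to0$.
\end{enumerate}

So factorization for non-interacting cells forces standard equilibrium for all interacting systems, including those with phase transitions. In the proof, (a)$\Rightarrow$(b) abstracts the comparison with uniform distributions used for R\'enyi entropies in \cite{BL}, and (b)$\Rightarrow$(c) is the usual argument for equivalence of ensembles (see \cite{MAMW}). The main step is (d)$\Rightarrow$(a).

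\medskip\noindent Proof: (a)$\Rightarrow$(b). Choose $v'\in(v_0,v)$, and then $\eps$ with $(1-\eps)v'+\eps v_\infty<v$. Let $\pi_n$ be supported on the lowest $n=\Omega_L(v')$ levels. For large $L$ the state $(1-\eps)\pi_n+\eps\pi$ has energy below $Nv$. By (\ref{half}) its entropy is at most $S[\omega_L]$, so
\[
S_1[\omega_L]\ge\ln\Omega_L(v')-F_\eps.
\]
Thus $\limsup D[\omega_L|\gamma_L]/N\le s(v)-s(v')$. Now let $v'\uparrow v$.

(b)$\Rightarrow$(c). A limit state has mean energy $v$, because boundary terms contribute $o(N)$. Let $Q$ be a cube whose side $l$ is a multiple of $m$. Its translates inside $\Lambda_L$ fall into $(l/m)^\nu$ families of disjoint cubes, and each family covers all but $o(N)$ sites. Apply subadditivity of $S_1$ to each family, and then concavity. The averaged restriction $\bar\omega_{L,Q}$ satisfies
\[
S_1[\bar\omega_{L,Q}]/|Q|\ge S_1[\omega_L]/N-o(1)=s(v)-o(1).
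\]
Letting $L\to\infty$ and then $l\to\infty$, we find that the mean entropy is at least $s(v)$, hence equal to it.

(c)$\Rightarrow$(d). Let $\varphi$ be a limit state of an ideal system, with restrictions $\varphi^1$ to one cell and $\varphi^{12}$ to two adjacent cells. Here $p(\beta)=M^{-1}\ln\tr e^{-\beta h}$ and $h[\varphi^1]=Mv$, so $S_1[\varphi^1]\le Ms(v)$. Subadditivity gives
\[
2Ms(v)\le S_1[\varphi^{12}]\le2S_1[\varphi^1]\le2Ms(v).
\]
Equality in subadditivity means $\varphi^{12}=\varphi^1\otimes\varphi^1$. By permutation invariance, every accumulation point of $\omega_L^{12}$ is such a $\varphi^{12}$.

(d)$\Rightarrow$(a). Suppose (a) fails. Then there are $\eps,\eta>0$ and, along a subsequence, states $\rho_L$ and ranks $n_L$ such that
\begin{equation}
S[(1-\eps)\pi_{n_L}+\eps\pi]\le S[\rho_L],\qquad\ln n_L\ge S_1[\rho_L]+\eta N.\label{fail}
\end{equation}
We may assume $S_1[\rho_L]/N\to s_0$, where $0\le s_0\le\ln2-\eta$.

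We build an ideal system in which energy nearly equals entropy. Fix $m$ so large that both $1/M$ and $M^{-1}\ln(1+M\ln2)$ are below $\eta/4$. Let $K=2^M$, and let $h$ have the eigenvalues $\ln1,\ln2,\dots,\ln K$. Then $v_0=0$ and $v_\infty=\ln(K!)/(KM)\ge\ln2-1/M$. So $v=s_0+\eta/4$ lies in $(v_0,v_\infty)$.

The ordered eigenvalues $E_1\le E_2\le\dots$ of $H_L$ satisfy
\begin{equation}
E_i\le\ln(2i).\label{levels}
\end{equation}
This is clear if $2i>K^k$. Otherwise choose $0\le a<k$ with $K^a\le2i\le K^{a+1}$. Leave the first $a$ cells arbitrary, restrict the next to its lowest $\lfloor2i/K^a\rfloor$ levels, and put the remaining cells in their ground state. This gives at least $K^a\lfloor2i/K^a\rfloor\ge i$ eigenvectors with energy at most $\ln(2i)$.

Rotate $\rho_L$ so that its eigenvalues $p_1\ge p_2\ge\dots$ sit on the levels $E_1,E_2,\dots$. Since $p_i\le1/i$, we have $\sum_ip_i\ln i\le S_1[\rho_L]$, which is Wyner's inequality \cite{Wy}. By (\ref{levels}), $H_L[\rho_L]\le S_1[\rho_L]+\ln2<Nv$ for large $L$. So (\ref{half}) gives
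\begin{equation}
S[\omega_L]\ge S[\rho_L].\label{low}
\end{equation}

We now use (d). The covariance of $h_1$ and $h_2$ in $\omega_L$ tends to zero, so by permutation invariance the variance of $H_L$ is $o(N^2)$. Let $P$ be the spectral projection of $H_L$ for energies up to $N(s_0+\eta/2)$. Chebyshev's inequality gives $w:=1-\tr(P\omega_L)\to0$. Since $\tr e^{-h}\le1+\ln K$, the rank $r$ of $P$ satisfies, for large $L$,
\[
r\le e^{N(s_0+\eta/2)}\tr e^{-H_L}\le e^{N(s_0+\eta/2)}(1+M\ln2)^k\,2^{N-kM}\le e^{N(s_0+3\eta/4)}.
\]
In particular $r<n_L$ and $r/d\to0$.

Average $\omega_L$ over the unitaries commuting with $P$. The result is $(1-w')\pi_r+w'\pi$, with $w'=wd/(d-r)\to0$. Once $w'<\eps$, the mixing property and (\ref{fail}) give
\[
S[\omega_L]\le S[(1-w')\pi_r+w'\pi]<S[(1-\eps)\pi_r+\eps\pi]\le S[(1-\eps)\pi_{n_L}+\eps\pi]\le S[\rho_L].
\]
This contradicts (\ref{low}). Q.E.D.

\section{Examples \& Additivity}

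Call $S$ {\em macroscopically standard} if the conditions of Theorem 2 hold. We test this for $S[\rho]=\tr\phi(\rho)$, where $\phi$ is a fixed continuous, strictly concave function on $[0,1]$ with $\phi(0)=\phi(1)=0$. Put $\chi(t)=e^t\phi(e^{-t})$, which is strictly increasing. Then $S[\pi_n]=\chi(\ln n)$, and $S[\rho]=\sum_ip_i\,\chi(-\ln p_i)$ in terms of the non-zero eigenvalues of $\rho$. The exponents $\delta$ and $q$ below correspond to the two scaling exponents of Hanel and Thurner \cite{HT}.

\medskip\noindent{\bf Proposition 2:}
\begin{enumerate}
\item If $\chi$ is concave, then $F_\eps=0$, so $S$ is macroscopically standard.
\item Suppose $\chi(ct)/\chi(t)\to c^\delta$ as $t\to\infty$ for all $c>0$, where $\delta>0$. Then $S$ is macroscopically standard if and only if $\delta\le1$, and $\Delta=o(N)$ if and only if $\delta=1$.
\item Suppose $\phi(cx)/\phi(x)\to c^q$ as $x\to0$ for all $c>0$, where $0<q<1$. Then $S$ is not macroscopically standard.
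\end{enumerate}

\noindent Proof: 1. Jensen's inequality gives $S[\rho]\le\chi(S_1[\rho])$, while $S[(1-\eps)\pi_n+\eps\pi]\ge\chi(\ln n)$.

For the other parts let $T=\ln d$ and $\theta=(\pi_1+\pi)/2$, so that $S_1[\theta]/T\to1/2$. We take the supports of the $\pi_n$ nested.

2. Let $Y$ take the value $-T^{-1}\ln p_i$ with probability $p_i$. Then ${\rm Prob}(Y>1+a)\le e^{-aT}$ for $a>0$. By monotonicity, $\chi(Ty)/\chi(T)\to y^\delta$ uniformly for bounded $y\ge0$. Iterating $\chi(2t)\le2^{\delta+1}\chi(t)$, valid for large $t$, bounds this ratio by $(2y)^{\delta+1}$ for $y\ge1$. Hence, with $Z=\min\{Y,1\}$ and uniformly in $\rho$,
\begin{equation}
S[\rho]/\chi(T)=\mathbb E\,Z^\delta+o(1),\qquad S_1[\rho]/T=\mathbb E\,Z+o(1).\label{scal}
\end{equation}
For $\delta\le1$, Jensen's inequality gives $F_\eps=o(T)$ as in part 1. For $\delta=1$, (\ref{scal}) gives $\Delta=o(T)$.

For $\delta>1$ choose $y$ with $y^\delta<1/2<y$, then $\eps$ with $(1-\eps)y^\delta+\eps<1/2$, and put $n=\lceil d^y\rceil$. By (\ref{scal}), $S[(1-\eps)\pi_n+\eps\pi]<S[\theta]$ for large $L$. So $\liminf F_\eps/T\ge y-1/2>0$. Then (b) fails, and $\Delta$ is not $o(N)$.

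For $\delta<1$ choose $y<1/2<y^\delta$ and $n=\lceil d^y\rceil$. Then $S[(\theta+\pi_n)/2]/\chi(T)\to1/4+y^\delta/2$, which is below $y^\delta=\lim S[\pi_n]/\chi(T)$. So $\liminf R_{1/2}/T\ge1/2-y>0$, and $\Delta$ is not $o(N)$ by Theorem 1.

3. Suppose $n/d\to0$. In the state $(1-\eps)\pi_n+\eps\pi$, the $d-n$ small eigenvalues contribute $(\eps^q+o(1))S[\pi]$ to $S$. For any fixed $c$, the other eigenvalues eventually exceed $c/d$. Since $\phi(x)/x$ decreases, they contribute at most $(d/c)\phi(c/d)=(c^{q-1}+o(1))S[\pi]$. Letting $c\to\infty$ shows that $S[(1-\eps)\pi_n+\eps\pi]/S[\pi]\to\eps^q$. In particular $S[\theta]/S[\pi]\to2^{-q}$. Taking $\rho=\theta$, $\eps=1/4$ and $n=\lceil d^{3/4}\rceil$ in (\ref{F}) gives $\liminf F_{1/4}/T\ge1/4$. Q.E.D.

\medskip
Part 2 applies to the stretched-exponential entropies \cite{AP}, for which $\phi'(x)=(-\ln x)^\delta-\Gamma(1+\delta)$. Those with $\delta<1$ show that equivalence for short-range systems is strictly weaker than $\Delta=o(N)$. Part 3 excludes the Kaniadakis entropies \cite{Kan} with parameter $0<\kappa<1$, which have $q=1-\kappa$.

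By parts 1 and 3, the Tsallis and R\'enyi entropies with ordinary expectations are macroscopically standard for $q>1$ and are not for $q<1$. This agrees with the classical dichotomy of \cite{BL}, and gives the equivalence expected in \cite{G} in the form (c). The normalized escort formalism \cite{TMP} of index $q$ is equivalent to the ordinary one of index $1/q$ (see \cite{Rag}), so for it the two ranges are interchanged.

The R\'enyi entropies are all additive and the Tsallis entropies are not, yet each family has members on both sides of Theorem 2. Raggio's separation of additivity from the product property thus persists in the thermodynamic limit. There the product property is decided by condition (a): no state may rank at least as high as a nearly microcanonical one while having extensively less von Neumann entropy.

\end{document}
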